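\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Up}{\mathcal{U}_{\parallel}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
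\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\nG}{\nabla_{\Gamma}}
\newcommand{\nS}{\nabla_{\Sph}}
\newcommand{\gev}{\gamma_{\mathrm{e}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sharp energy-stable conditions for the SP-PFEM]{Sharp energy-stable conditions for structure-preserving parametric finite element methods for anisotropic surface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

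\subjclass[2020]{Primary 65M60, 65M12, 53E40, 35K55}
\keywords{anisotropic surface diffusion, parametric finite element method, structure-preserving, unconditional energy stability, null Lagrangian}

\begin{abstract}
We study the structure-preserving parametric finite element method (SP-PFEM) for the anisotropic surface diffusion of curves $(d=2)$ and surfaces $(d=3)$. Bao and Li proved that it is unconditionally energy stable, for every sufficiently large stabilizing function, if the surface energy density satisfies $\gamma(-\bn)<(5-d)\gamma(\bn)$. We find the sharp condition. For $d=2$ it is $\gamma(-\bn)\le3\gamma(\bn)$. For $d=3$ it is the existence of a vector $\ba$ with $|\gamma(\bn)-\gamma(-\bn)|\le\gamma(\bn)-\ba\cdot\bn$ for all $\bn$. The condition is necessary and sufficient for the symmetrized method. For the method of Bao and Li it is necessary, and its strict form is sufficient. Necessity is proved for the scheme itself: when the condition fails, we construct embedded meshes on which a discrete solution gains energy. We also show that no condition is needed if the odd part of $\gamma$ is treated explicitly. The resulting method conserves volume and is unconditionally energy stable for every positive $\gamma\in C^{1,1}$, in both dimensions. All stabilizing functions are given in closed form.
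\end{abstract}

\maketitle

\section{Introduction}

Atoms on the surface of a crystal migrate towards places of lower chemical potential. The resulting motion of the surface, called surface diffusion \cite{Mullins}, drives the dewetting of thin solid films and many other changes of shape in materials. It is anisotropic because the energy of a surface depends on its orientation relative to the lattice \cite{CT}.

Let $\Gamma=\Gamma(t)\subset\R^d$ be a closed oriented curve $(d=2)$ or surface $(d=3)$ with outward unit normal $\bn$. Let $\gamma>0$ be the surface energy density on $\Sph^{d-1}$, extended to $\R^d$ as a positively one-homogeneous function, and let $\bxi(\bn)=\nabla\gamma(\bn)$ be the Cahn--Hoffman vector \cite{CH}. The total energy and the law for the normal velocity $V_n$ are
\begin{equation}\label{eq:flow}
W(\Gamma)=\int_\Gamma\gamma(\bn)\,dA,\qquad V_n=\Delta_\Gamma\mu,\qquad \mu=\nG\cdot\bxi .
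\end{equation}
This flow conserves the enclosed volume and decreases $W$. A discretization with both properties is called structure-preserving.

The parametric finite element method (PFEM) of Barrett, Garcke and N\"urnberg \cite{BGN07,BGN20} is unconditionally energy stable for isotropic energies and for Riemannian-type anisotropies \cite{BGN08}. Bao and Zhao \cite{BZ} obtained exact volume conservation by averaging the normal over the time step. More general densities have been reached through surface energy matrices \cite{LB}. A symmetric matrix containing a stabilizing function $k(\bn)$ covers even densities \cite{BJL,BL23}, and a nonsymmetric one covers curves with $\gamma(-\bn)<3\gamma(\bn)$ \cite{BL24}. The main theorem of Bao and Li \cite{BL25} states that the latter structure-preserving PFEM (SP-PFEM) is unconditionally energy stable for sufficiently large $k$ if $\gamma\in C^2$ and
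\begin{equation}\label{eq:old}
\gamma(-\bn)<(5-d)\gamma(\bn)\qquad\forall\bn\in\Sph^{d-1}.
\end{equation}

Later improvements concern curves. Equality in \eqref{eq:old} was admitted under a side condition in \cite{ZLY}, and without one for the symmetric matrix in \cite{LYZ}. Both matrices belong to a family with a parameter $\alpha$, analysed in \cite{BLYZ}. In these works a condition is shown to be necessary for the \emph{local energy estimate}, an inequality on a single simplex that is used in the proof. This leaves open whether the energy of a discrete solution can actually increase. For anisotropic curve shortening flow and its area-preserving variant, Jiang, Su and Zhang \cite{JSZ} recently obtained energy stability for every positive $C^2$ density, with a Dziuk-type scheme and convex splitting. There are also schemes that impose an energy law through an auxiliary variable, e.g.\ \cite{LGB}, which we do not consider. For surfaces we know of no improvement of \eqref{eq:old}.

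This paper determines when the SP-PFEM is stable, and shows how to make it stable for every $\gamma$. Its contributions fall into two parts.

\medskip
\textbf{A. Derivation.}
\begin{itemize}
\item We write $\gamma=g+(\gamma-g)$ with an auxiliary density $g>0$, and treat $g$ implicitly and $\gamma-g$ explicitly; see \eqref{eq:scheme}. The choice $g=\gamma$ gives the existing methods.
\item If $g$ is the even part of $\gamma$, the method is structure-preserving for \emph{every} positive $\gamma\in C^{1,1}$, for $d=2$ and $d=3$ (Corollary \ref{cor:all}).
\end{itemize}

\textbf{B. Analysis.} Stability is governed by the condition
\begin{equation}\label{eq:C}
\begin{cases}
\gamma(\bn)+\gamma(-\bn)\le4g(\bn)\quad\forall\bn\in\Sph^1,&d=2,\\[2pt]
\exists\,\ba\in\R^3:\ \ \gamma(\bn)-\ba\cdot\bn\le2\min\{g(\bn),g(-\bn)\}\quad\forall\bn\in\Sph^2,&d=3.
\end{cases}
\end{equation}
We say that \eqref{eq:C} holds \emph{strictly} if it holds with $<$ in place of $\le$.
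\begin{itemize}
\item Condition \eqref{eq:C} is sufficient for the symmetric matrix, and its strict form is sufficient for every $\alpha$. The stabilizing function is explicit; see \eqref{eq:k0}.
\item For $g=\gamma$ and $d=3$, condition \eqref{eq:old} is the strict form of \eqref{eq:C} with $\ba=\boldsymbol0$. The vector $\ba$ takes us past the limit of the local energy estimate. It multiplies a term that is nonzero on each triangle but sums to zero over a closed surface.
\item If \eqref{eq:C} fails, then for every $\alpha$, every sufficiently large $k$ and every time step, there is an embedded mesh on which a solution of the scheme gains energy.
\end{itemize}

Several of the tools are borrowed. The local framework is that of \cite{BL24,BL25}, and the special role of the symmetric matrix in the case of equality was found for curves in \cite{LYZ,BLYZ}. Stabilization by splitting is a standard device; see \cite{Eyre}, and \cite{DDE,JSZ} for anisotropic flows. The term involving $\ba$ is a null Lagrangian, used as in the theory of polyconvexity \cite{Ball}. The duality between such terms and closed polyhedral surfaces is in the spirit of \cite{BI}.

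Section 2 gives the split formulation, and Section 3 the scheme and the main result. Sufficiency of \eqref{eq:C} is proved in Section 4 and necessity in Section 5. Section 6 applies the result to specific densities, and Section 7 lists what remains open.

\section{A split formulation}

\subsection{Mathematical formulation}
Throughout, $\gamma$ and $g$ are positive functions in $C^{1,1}(\Sph^{d-1})$, extended one-homogeneously. Neither is assumed to be convex. For such a function $f$, of any sign, put
\[
\bxi_f=\nabla f(\bn),\qquad P=I_d-\bn\bn^T,\qquad \nS f=P\bxi_f .
\]
Thus $\bxi=\bxi_\gamma$ and $\bxi_f\cdot\bn=f(\bn)$. The even part of $\gamma$ is
\[
\gev(\bn)=\tfrac12\bigl(\gamma(\bn)+\gamma(-\bn)\bigr),\qquad\text{and}\qquad 2\nS\gev=P\bigl(\bxi(\bn)-\bxi(-\bn)\bigr).
\]
Since $\gamma\in C^{1,1}$, we can fix $\Lambda>0$ such that $\Lambda|\bp|-\gamma(\bp)$ is convex on $\R^d$. For $\gamma\in C^2$ one may take the maximum of $\bt\cdot\nabla^2\gamma(\bn)\bt$ over unit vectors $\bt\perp\bn$. A convex function lies above its tangent planes, so
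\begin{equation}\label{eq:semiconcave}
\gamma(\bp)\le\bxi(\bnu)\cdot\bp+\Lambda\bigl(|\bp|-\bnu\cdot\bp\bigr)\qquad\forall\bp\in\R^d,\ \bnu\in\Sph^{d-1}.
\end{equation}

We write $\nG\bu$ for the surface Jacobian, whose rows are the surface gradients of the components of $\bu$. In particular $\nG\id=P$. The $L^2(\Gamma)$ inner product is $(\cdot,\cdot)_\Gamma$, and $\langle\cdot,\cdot\rangle_\Gamma$ is its version for matrices, built on $A:B=\Tr(B^TA)$.

\subsection{The surface energy matrix and the split formulation}
The following family was introduced for $d=2$ in \cite{BLYZ}.

\begin{definition}[Surface energy matrix]
For $\alpha\in\R$ and a stabilizing function $k:\Sph^{d-1}\to\R$, let
\[
\bG^\alpha_k[f](\bn)=f(\bn)I_d-\bn\bxi_f^T+\alpha\,\bxi_f\bn^T+k(\bn)\bn\bn^T .
\]
\end{definition}

The matrix of \cite{BL25} is $\bG^1_k[\gamma]$, and the symmetric matrix of \cite{BJL,BL23,LYZ} is $\bG_k^{-1}[\gamma]$ (the superscript is the value of $\alpha$). From $\bn^TP=\boldsymbol0^T$ and $\bxi_f\cdot\bn=f(\bn)$ we get
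\begin{equation}\label{eq:GP}
\bG^\alpha_k[f]\,\nG\id=fI_d-\bn\bxi_f^T ,
\end{equation}
which is linear in $f$ and independent of $\alpha$ and $k$. It is shown in \cite[Section 2]{BL25} that $(\mu\bn,\bom)_\Gamma=\langle\gamma I_d-\bn\bxi^T,\nG\bom\rangle_\Gamma$. Hence, with $\bX$ the position vector, \eqref{eq:flow} has the weak form
\begin{subequations}\label{eq:weak}
\begin{align}
&(\partial_t\bX\cdot\bn,\phi)_\Gamma+(\nG\mu,\nG\phi)_\Gamma=0,\\
&(\mu\bn,\bom)_\Gamma=\bigl\langle\bG^\alpha_k[g]\nG\bX+\bG^\alpha_0[\gamma-g]\nG\bX,\nG\bom\bigr\rangle_\Gamma ,
\end{align}
\end{subequations}
for all $\phi\in H^1(\Gamma)$ and $\bom\in[H^1(\Gamma)]^d$, whatever the choice of $g$, $\alpha$ and $k$.

\section{A split SP-PFEM}

\subsection{The discretization}
A \emph{mesh} is a connected closed oriented polygon or triangulated surface $\Gamma^m=\bigcup_j\sigma_j$ with nondegenerate simplices. For an oriented simplex $\sigma=[\bq_1,\dots,\bq_d]$, let $\J\{\sigma\}$ be the vector $\bq_2-\bq_1$ rotated by $\pi/2$ if $d=2$, and $(\bq_2-\bq_1)\times(\bq_3-\bq_1)$ if $d=3$. Then $\J\{\sigma_j\}=(d-1)|\sigma_j|\bn_j$, where $\bn_j=\bn^m|_{\sigma_j}$ is the outward normal.

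Let $\K^m$ be the space of continuous piecewise linear functions on $\Gamma^m$, and let $(\cdot,\cdot)^h_{\Gamma^m}$ be the mass-lumped inner product, in which each vertex of $\sigma_j$ has weight $|\sigma_j|/d$. For $\bY\in[\K^m]^d$, the energy and the signed volume of $\bY(\Gamma^m)$ are
\[
W(\bY)=\frac1{d-1}\sum_j\gamma\bigl(\J\{\bY(\sigma_j)\}\bigr),\qquad
V(\bY)=\frac1{d(d-1)}\sum_j\bY(\bq_{j_1})\cdot\J\{\bY(\sigma_j)\},
\]
where $\bq_{j_1}$ is a vertex of $\sigma_j$.

Given $\Gamma^m$, $\bX^m=\id$ and a time step $\tau>0$, the split SP-PFEM seeks $(\bX^{m+1},\mu^{m+1})\in[\K^m]^d\times\K^m$ such that
\begin{subequations}\label{eq:scheme}
\begin{align}
&\Bigl(\frac{\bX^{m+1}-\bX^m}{\tau}\cdot\bn^{m+\frac12},\phi\Bigr)^h_{\Gamma^m}+(\nG\mu^{m+1},\nG\phi)_{\Gamma^m}=0,\label{eq:scheme1}\\
&(\mu^{m+1}\bn^{m+\frac12},\bom)^h_{\Gamma^m}=\bigl\langle\bG^\alpha_k[g]\nG\bX^{m+1}+\bG^\alpha_0[\gamma-g]\nG\bX^m,\nG\bom\bigr\rangle_{\Gamma^m}\label{eq:scheme2}
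\end{align}
\end{subequations}
for all $\phi\in\K^m$ and $\bom\in[\K^m]^d$. Both matrices are evaluated at $\bn^m$. We set $\Gamma^{m+1}=\bX^{m+1}(\Gamma^m)$, $W^{m+1}=W(\bX^{m+1})$ and $V^{m+1}=V(\bX^{m+1})$. With $\bu=\bX^{m+1}-\bX^m$, the averaged normal of \cite{BZ} is
\[
\bn^{m+\frac12}|_{\sigma_j}=\frac1{|\J\{\sigma_j\}|}\int_0^1\J\{(\id+s\bu)(\sigma_j)\}\,ds .
\]
The first variation $V'(\bY)\bom$ is the sum over $j$ of $\J\{\bY(\sigma_j)\}/(d-1)$ paired with the mean of $\bom$ on $\sigma_j$. Therefore, as in \cite{BZ},
\begin{equation}\label{eq:ell}
\ell_{\bu}(\bom):=(\bn^{m+\frac12},\bom)^h_{\Gamma^m}=\int_0^1V'(\id+s\bu)\bom\,ds,\qquad
\ell_{\bu}(\bu)=V(\id+\bu)-V(\id).
\end{equation}
By \eqref{eq:GP}, the matrix paired with $\nG\bom$ in \eqref{eq:scheme2} equals
\begin{equation}\label{eq:flux}
\gamma I_d-\bn\bxi^T+\bG^\alpha_k[g]\,\nG\bu .
\end{equation}

\begin{remark}
For $g=\gamma$ and $\alpha=1$, \eqref{eq:scheme} is exactly the method of \cite{BL25}. By \eqref{eq:flux}, changing $g$ changes only a term linear in $\bX^{m+1}-\bX^m$. The discrete equilibria and the sparsity pattern stay the same, and $\bn^{m+\frac12}$ remains the only nonlinearity.
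\end{remark}

\subsection{Main result}
We call \eqref{eq:scheme} \emph{unconditionally energy stable} if $W^{m+1}\le W^m$ for every mesh $\Gamma^m$, every $\tau>0$ and every solution.

\begin{theorem}[sharp energy-stable condition]\label{thm:main}
Let $d\in\{2,3\}$ and $\alpha\in\R$, and let $\gamma,g\in C^{1,1}(\Sph^{d-1})$ be positive. Every solution of \eqref{eq:scheme} satisfies $V^{m+1}=V^m$. Moreover:
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:C} holds strictly, or that \eqref{eq:C} holds and $\alpha=-1$. Then the function $k_0$ given by \eqref{eq:k0} and \eqref{eq:a} is bounded. If $k\ge k_0$, then for every mesh and every $\tau>0$, every solution satisfies
\begin{equation}\label{eq:diss}
W^{m+1}+\tau\,(\nG\mu^{m+1},\nG\mu^{m+1})_{\Gamma^m}\le W^m .
\end{equation}
\item[(ii)] Suppose that \eqref{eq:C} fails. Then there are a constant $k_1$ and an embedded mesh $\Gamma$, homeomorphic to $\Sph^{d-1}$, with the following property. For every function $k\ge k_1$ and every $\tau>0$, the scheme started from a suitable dilate $\Gamma^0$ of $\Gamma$ has a solution with $W^1>W^0$.
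\end{enumerate}
In particular, for $\alpha=-1$ the scheme is unconditionally energy stable for all sufficiently large $k$ if and only if \eqref{eq:C} holds.
\end{theorem}

\begin{corollary}[arbitrary anisotropy]\label{cor:all}
Take $g=\gev$. For every positive $\gamma\in C^{1,1}(\Sph^{d-1})$, every $\alpha$ and every $k\ge k_0$, the scheme \eqref{eq:scheme} conserves volume and is unconditionally energy stable, for $d=2$ and $d=3$.
\end{corollary}

\begin{proof}
We have $2\gev<4\gev$ and $\gamma<2\gev$. So \eqref{eq:C} holds strictly, with $\ba=\boldsymbol0$ if $d=3$.
\end{proof}

\begin{corollary}[the existing methods]\label{cor:unsplit}
For $g=\gamma$, consider the condition
\begin{equation}\label{eq:Cgamma}
\begin{cases}
\gamma(-\bn)\le3\gamma(\bn)\quad\forall\bn\in\Sph^1,&d=2,\\[2pt]
\exists\,\ba\in\R^3:\ \ |\gamma(\bn)-\gamma(-\bn)|\le\gamma(\bn)-\ba\cdot\bn\quad\forall\bn\in\Sph^2,&d=3.
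\end{cases}
\end{equation}
It is necessary and sufficient for the symmetrized SP-PFEM to be unconditionally energy stable for all sufficiently large $k$. For the SP-PFEM of \cite{BL25} it is necessary, and its strict form is sufficient.
\end{corollary}

\begin{proof}
For $d=2$ this is \eqref{eq:C}. For $d=3$, insert $2\min\{s,t\}=s+t-|s-t|$ in \eqref{eq:C} and replace $\bn$ by $-\bn$.
\end{proof}

For $d=2$, the sufficiency in Corollary \ref{cor:unsplit} is known for $C^2$ densities \cite{BL24,LYZ,BLYZ}. Volume conservation follows from \eqref{eq:ell} and \eqref{eq:scheme1} with $\phi=1$, as in \cite{BZ}. The next two sections prove (i) and (ii).

\section{Proof of unconditional energy stability}

Let $\sigma$ be a simplex with normal $\bn$, and let $\bu$ be affine on $\sigma$. Put
\begin{equation}\label{eq:pr}
H=\nG\bu,\qquad\bp=\frac{\J\{(\id+\bu)(\sigma)\}}{|\J\{\sigma\}|},\qquad
\br=\begin{cases}\boldsymbol0,&d=2,\\ \J\{\bu(\sigma)\}/|\J\{\sigma\}|,&d=3.\end{cases}
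\end{equation}
The image of $\sigma$ has energy $|\sigma|\gamma(\bp)$. The quantities $\delta_\pm$ and $k_0$ in the following lemma are defined in Section 4.1.

\begin{lemma}[local energy estimate with a null Lagrangian]\label{lem:local}
If $\ba\in\R^d$ satisfies $\delta_\pm(\bn,\ba)\ge0$ and $k(\bn)\ge k_0(\bn,\ba)$, then
\begin{equation}\label{eq:local}
\bigl(\gamma I_d-\bn\bxi^T+\bG^\alpha_k[g]H\bigr):H\ \ge\ \gamma(\bp)-\gamma(\bn)-\ba\cdot\br .
\end{equation}
\end{lemma}

For $g=\gamma$, $\alpha=1$ and $\ba=\boldsymbol0$, this is the local energy estimate of \cite{BL25}.

\subsection{The stabilizing function}
For $\bn\in\Sph^{d-1}$ and $\ba\in\R^d$, define
\[
\delta_\pm=2g(\bn)-\gamma(\pm\bn)\pm\ba\cdot\bn,\qquad
\bth_\pm=(1-\alpha)\nS g\mp P\bigl(\bxi(\pm\bn)-\ba\bigr),
\]
and, when $\delta_\pm\ge0$,
\begin{equation}\label{eq:k0}
k_0(\bn,\ba)=\frac\Lambda2-\alpha g+\frac{(\Lambda+|\nS\gev|)^2}{2\gev}+\frac{|\bth_+|^2}{4\delta_+}+\frac{|\bth_-|^2}{4\delta_-}.
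\end{equation}
Here $0/0=0$ and $c/0=\infty$ for $c>0$. Under \eqref{eq:C} we set $k_0(\bn)=k_0(\bn,\ba(\bn))$, where
\begin{equation}\label{eq:a}
\ba(\bn)=\begin{cases}\frac12\bigl(\bxi(\bn)+\bxi(-\bn)\bigr),&d=2,\\ \text{the constant vector in \eqref{eq:C}},&d=3.\end{cases}
\end{equation}

\begin{lemma}\label{lem:bounded}
Under the hypotheses of Theorem \ref{thm:main}(i) and with the choice \eqref{eq:a}, we have $\delta_\pm\ge0$, and $k_0$ is bounded on $\Sph^{d-1}$.
\end{lemma}

\begin{proof}
For $d=2$ we have $\delta_\pm=2g-\gev$ and $\pm P(\bxi(\pm\bn)-\ba)=\nS\gev$. In both dimensions, therefore, \eqref{eq:C} says that $\delta_\pm\ge0$, the functions $\delta_\pm$ belong to $C^{1,1}(\Sph^{d-1})$, and
\begin{equation}\label{eq:theta}
\bth_\pm=\nS\delta_\pm-(1+\alpha)\nS g .
\end{equation}
If \eqref{eq:C} holds strictly, then $k_0$ is continuous and hence bounded. If $\alpha=-1$, then $\bth_\pm=\nS\delta_\pm$. Let $C$ bound the second derivatives of $\delta_\pm$ along great circles. Taylor's formula gives $0\le\delta_\pm-t|\nS\delta_\pm|+Ct^2/2$ for all $t\ge0$. This yields Glaeser's inequality $|\nS\delta_\pm|^2\le2C\delta_\pm$, so the last two terms of \eqref{eq:k0} are bounded.
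\end{proof}

\begin{remark}
For $\gamma=g\equiv1$, $\Lambda=1$ and $\ba=\boldsymbol0$, formula \eqref{eq:k0} gives $k_0=1-\alpha$. Then $\bG^\alpha_{k_0}[g]=I_d$, and we recover the isotropic scheme of \cite{BZ}. We do not claim that $k_0$ is minimal in general.
\end{remark}

\subsection{Proof of the local energy estimate}
Write $H=E+\bn\bb^T$, where $E=PH$ maps the tangent space to itself and $\bb=H^T\bn$ is tangential. Expanding \eqref{eq:pr} in an orthonormal frame gives
\begin{equation}\label{eq:pexp}
\bp=(1+\Tr E)\bn-\bb+\br .
\end{equation}
With $\bchi=(1-\alpha)\nS g$, we also have
\begin{align}
(\gamma I_d-\bn\bxi^T):H&=\gamma\Tr E-\bxi\cdot\bb,\label{eq:first}\\
\bigl(\bG^\alpha_k[g]H\bigr):H&=g|E|^2-\bchi\cdot E\bb+(k+\alpha g)|\bb|^2 .\label{eq:quad}
\end{align}
Let $f(\by)=\gamma(\by)-\ba\cdot\by$, $f_\pm=f(\pm\bn)$ and $\bze_\pm=P(\bxi(\pm\bn)-\ba)$. Then
\begin{equation}\label{eq:dict}
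\delta_\pm=2g-f_\pm,\quad\bth_\pm=\bchi\mp\bze_\pm,\quad f_++f_-=2\gev,\quad\bze_+-\bze_-=2\nS\gev .
\end{equation}
Let $\mathcal D$ be the left side of \eqref{eq:local} minus the right side. Eliminating $\br$ by \eqref{eq:pexp}, we obtain
\begin{equation}\label{eq:D}
\mathcal D=g|E|^2-\bchi\cdot E\bb+(k+\alpha g)|\bb|^2+f_+(1+\Tr E)-\bze_+\cdot\bb-f(\bp).
\end{equation}

We now use complex notation, keeping the dot for the real inner product. For $d=3$, identify the tangent plane with $\mathbb C$ and define $z,w\in\mathbb C$ by $x+Ex=zx+w\bar x$. For $d=2$, identify the tangent line with the real axis, so that $E$ is a real number, and put $z=1+E/2$ and $w=E/2$. In both cases, writing $b$ for $\bb$,
\begin{gather*}
|E|^2=2|z-1|^2+2|w|^2,\qquad 1+\Tr E=|z|^2-|z-1|^2,\qquad E\bb=(z-1)b+w\bar b,\\
\bp\cdot\bn=|z|^2-|w|^2,\qquad P\bp=-(zb-w\bar b).
\end{gather*}
For $d=3$, the last line says that $\bp\cdot\bn$ is the determinant of $x\mapsto zx+w\bar x$, and that $-P\bp$ is its cofactor matrix applied to $\bb$.

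Let $\rho=\min\{|z|,|w|\}$ and $s=\bigl||z|-|w|\bigr|$. Then $|\bp\cdot\bn|=(s+2\rho)s$ and $|P\bp|\le(s+2\rho)|b|$, so
\[
|\bp|-|\bp\cdot\bn|\le(s+2\rho)\bigl(\sqrt{s^2+|b|^2}-s\bigr)\le\tfrac12|b|^2+2\rho|b| .
\]
Take the sign $+$ if $|z|\ge|w|$ and the sign $-$ otherwise. Inequality \eqref{eq:semiconcave} with $\bnu=\pm\bn$ gives
\[
f(\bp)\le f_\pm\bigl||z|^2-|w|^2\bigr|-\bze_\pm\cdot(zb-w\bar b)+\Lambda\bigl(\tfrac12|b|^2+2\rho|b|\bigr).
\]
Put $y=w\bar b$ in the first case and $y=zb$ in the second, so that $|y|=\rho|b|$. Substituting into \eqref{eq:D} and using \eqref{eq:dict}, we find in both cases
\begin{align*}
\mathcal D\ \ge\ &\bigl[\delta_+|z-1|^2-\bth_+\cdot(z-1)b\bigr]+\bigl[\delta_-|w|^2-\bth_-\cdot w\bar b\bigr]\\
&+\bigl[2\gev\rho^2-2\nS\gev\cdot y-2\Lambda\rho|b|\bigr]+\bigl(k+\alpha g-\tfrac12\Lambda\bigr)|b|^2 .
\end{align*}
Completing squares, the three brackets are bounded below by
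\[
-\frac{|\bth_+|^2}{4\delta_+}|b|^2,\qquad-\frac{|\bth_-|^2}{4\delta_-}|b|^2,\qquad-\frac{(\Lambda+|\nS\gev|)^2}{2\gev}|b|^2 .
\]
Hence $\mathcal D\ge(k-k_0)|b|^2\ge0$. \qed

\subsection{Proof of Theorem \ref{thm:main}(i)}
Let $\bu=\bX^{m+1}-\bX^m$. Apply Lemma \ref{lem:local} on each $\sigma_j$ with $\ba=\ba(\bn_j)$, as Lemma \ref{lem:bounded} allows. Multiply by $|\sigma_j|$ and sum over $j$.

The terms involving $\br$ drop out. For $d=2$ they are zero. For $d=3$ the vector $\ba$ is constant and
\[
\sum_j|\sigma_j|\br_j=\frac12\sum_j\J\{\bu(\sigma_j)\}=\boldsymbol0 ,
\]
because $\J\{[\by_1,\by_2,\by_3]\}=\by_1\times\by_2+\by_2\times\by_3+\by_3\times\by_1$ and each edge of $\Gamma^m$ occurs twice, with opposite orientations.

Now use \eqref{eq:flux}, then \eqref{eq:scheme2} with $\bom=\bu$, and finally \eqref{eq:scheme1} with $\phi=\mu^{m+1}$:
\begin{align*}
W^{m+1}-W^m&\le\bigl\langle\gamma I_d-\bn\bxi^T+\bG^\alpha_k[g]\nG\bu,\nG\bu\bigr\rangle_{\Gamma^m}\\
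&=(\mu^{m+1}\bn^{m+\frac12},\bu)^h_{\Gamma^m}=-\tau(\nG\mu^{m+1},\nG\mu^{m+1})_{\Gamma^m}.
\end{align*}
This is \eqref{eq:diss}. \qed

\section{Necessity of the energy-stable condition}

To prove Theorem \ref{thm:main}(ii) we must produce actual solutions of \eqref{eq:scheme}. We first pass to the limit $k,\tau\to\infty$, in which every simplex stays parallel to itself. We then solve the limit problem on suitable meshes in 2D and in 3D.

A zero of a $C^1$ system of equations is \emph{nondegenerate} if the Jacobian there is invertible. Such a zero persists, and stays nondegenerate, under perturbations that are small in $C^1$ near it.

\subsection{Reduction to parallel displacements}
Fix a mesh $\Gamma$ with finite element space $\K$. Let $\U\subset[\K]^d$ be the subspace of functions with mean zero, which we identify with displacements modulo translations. Define
\begin{gather*}
\Up=\{\bu\in\U:\ (\nG\bu)^T\bn=\boldsymbol0\text{ on every simplex}\},\\
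\mathcal B(\bu,\bom)=\langle g\nG\bu,\nG\bom\rangle_\Gamma,\qquad W'(\bom)=\langle\gamma I_d-\bn\bxi^T,\nG\bom\rangle_\Gamma .
\end{gather*}
For $\bom\in\Up$, \eqref{eq:first} gives $W'(\bom)=\int_\Gamma\gamma\,\nG\cdot\bom\,dA$. The \emph{limit problem} is to find $(\bu,\bar\mu)\in\Up\times\R$ with
\begin{equation}\label{eq:limit}
\mathcal B(\bu,\bom)+W'(\bom)=\bar\mu\,\ell_{\bu}(\bom)\quad\forall\bom\in\Up,\qquad\ell_{\bu}(\bu)=0 .
\end{equation}
Write $\bn^{\frac12}$ for the averaged normal determined by $\bu$, and $\phi_{\bq}$ for the nodal basis functions. We call a solution of \eqref{eq:limit} \emph{regular} if it is nondegenerate and the nodal vectors $(\bn^{\frac12},\phi_{\bq})^h_\Gamma$ span $\R^d$.

\begin{lemma}\label{lem:limit}
Suppose that \eqref{eq:limit} has a regular solution with $W(\id+\bu)>W(\id)$. Then there is $k_1$ such that, for every function $k\ge k_1$ and every $\tau>0$, the scheme \eqref{eq:scheme} started from a suitable dilate of $\Gamma$ has a solution with $W^1>W^0$.
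\end{lemma}

\begin{proof}
The scheme is invariant under $\bX\to r\bX$, $\mu\to\mu/r$, $\tau\to r^4\tau$. So it suffices to work on $\Gamma$ and to take $\min k$ and $\tau$ large. We seek $\bX^1=\id+\bu+\bc$ and $\mu^1=\bar\mu+\eta/\tau$, where $\bu\in\U$, $\bc\in\R^d$, $\bar\mu\in\R$, and $\eta\in\K$ has mean zero. By \eqref{eq:ell}, $\ell_{\bu}$ vanishes on constants.

Equation \eqref{eq:scheme1} with $\phi=1$ reads $\ell_{\bu}(\bu)=0$. Equation \eqref{eq:scheme1} with $\phi$ of mean zero, and equation \eqref{eq:scheme2} with a constant $\bom=\be$, read
\[
\bigl((\bu+\bc)\cdot\bn^{\frac12},\phi\bigr)^h_\Gamma+(\nG\eta,\nG\phi)_\Gamma=0,\qquad(\be\cdot\bn^{\frac12},\eta)^h_\Gamma=0 .
\]
For given $\bu$ this is a square linear system for $(\eta,\bc)$. In the homogeneous system, $\phi=\eta$ and $\be=\bc$ give $\eta=0$. Then $\bc$ is orthogonal to all nodal vectors, so $\bc=\boldsymbol0$ whenever these span $\R^d$. Near the given solution, therefore, $\eta$ and $\bc$ are smooth functions of $\bu$ that do not depend on $k$ or $\tau$. Put $R_{\bu}(\bom)=(\eta\bn^{\frac12},\bom)^h_\Gamma$.

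Let $\mathcal A_k(\bu,\bom)=\langle\bG^\alpha_k[g]\nG\bu,\nG\bom\rangle_\Gamma$. By \eqref{eq:quad} and Young's inequality,
\[
\mathcal A_k(\bu,\bu)\ge c\|\nG\bu\|^2+(\min k-C)\|(\nG\bu)^T\bn\|^2 ,
\]
with $c>0$ and $C$ independent of $k$. So for large $\min k$ the solution operators $S_k:\U^*\to\U$ of $\mathcal A_k$ exist and are uniformly bounded. For each $F\in\U^*$, the function $\bu_k=S_kF$ satisfies $(\nG\bu_k)^T\bn\to\boldsymbol0$ as $\min k\to\infty$. For $\bom\in\Up$ we have
\[
F(\bom)=\mathcal A_k(\bu_k,\bom)=\mathcal B(\bu_k,\bom)+\alpha\bigl((\nG\bu_k)^T\bn,(\nG\bom)^T\bxi_g\bigr)_\Gamma .
\]
Hence $S_k\to S_\infty$, where $S_\infty F\in\Up$ is defined by $\mathcal B(S_\infty F,\bom)=F(\bom)$ for all $\bom\in\Up$.

The equations that remain to be solved are
\[
\bu=S_k\bigl(\bar\mu\,\ell_{\bu}-W'+\tau^{-1}R_{\bu}\bigr),\qquad\ell_{\bu}(\bu)=0 .
\]
As $\min k,\tau\to\infty$ they converge in $C^1$ to the system with $S_\infty$ in place of $S_k$ and without $R_{\bu}$, which is equivalent to \eqref{eq:limit}. An element of the kernel of its Jacobian lies in $\Up\times\R$ and solves the linearization of \eqref{eq:limit}, so it is zero. The given solution therefore persists. The strict inequality persists too, since $W$ is continuous and translation invariant.
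\end{proof}

\subsection{Instability in 2D}

\begin{proposition}\label{prop:2d}
If $d=2$ and \eqref{eq:C} fails, there is a simple quadrilateral on which \eqref{eq:limit} has a regular solution with $W(\id+\bu)>W(\id)$.
\end{proposition}

\begin{proof}
Write $\gamma_j=\gamma(\bn_j)$ and $g_j=g(\bn_j)$. Choose $\bn_0$ with $\gamma_0+\gamma(-\bn_0)>4g_0$ and a unit vector $\bt\perp\bn_0$. Put $\bx=(\gamma_0-2g_0)\bn_0+2\gamma(\bt)\bt$. The function $\bx\cdot\bn-\gamma(\bn)$ is negative at $\pm\bn_0$ and positive at $\bt$. So it has a zero $\bn_1$ in the open quarter circle between $\bn_0$ and $\bt$, and a zero $\bn_2$ in the one between $\bt$ and $-\bn_0$. Then
\begin{equation}\label{eq:c12}
\bn_0=c_1\bn_1+c_2\bn_2,\qquad c_1>0>c_2,\qquad c_1\gamma_1+c_2\gamma_2=\bx\cdot\bn_0=\gamma_0-2g_0 .
\end{equation}
Let $\bn_3=-(\bn_1+\bn_2)/|\bn_1+\bn_2|$, and define vectors indexed by $j=0,1,2,3$:
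\[
\mathsf A=(0,1,1,|\bn_1+\bn_2|),\qquad\mathsf B=(1,-c_1,-c_2,0).
\]
They form a basis of the solutions of $\sum_jL_j\bn_j=\boldsymbol0$.

Start from the triangle with outward normals $\bn_1,\bn_2,\bn_3$ and side lengths $\mathsf A_1,\mathsf A_2,\mathsf A_3$. Between sides 1 and 2 insert a side with normal $\bn_0$ and small length $\varepsilon$, keeping the lines of the other sides fixed. This shortens side 1 and prolongs side 2, so a small triangle is attached on the outside. We obtain a simple quadrilateral $\Gamma$ with side lengths $L=\mathsf A+\varepsilon\mathsf B$. By the same picture, the polygon with signed side lengths $r\mathsf A+s\mathsf B$ has signed area $r^2V_{\mathsf A}+s^2V_{\mathsf B}$, for constants $V_{\mathsf A}>0$ and $V_{\mathsf B}$.

An element $\bu\in\Up$ is determined by the increments $y=\lambda_1\mathsf A+\varepsilon\lambda_0\mathsf B$ of the signed lengths. Testing \eqref{eq:limit} with the increments $\mathsf B$ and $\mathsf A$, we get
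\begin{gather*}
\sum_j\Bigl(\gamma_j+g_j\frac{y_j}{L_j}\Bigr)\mathsf B_j=\bar\mu\,\varepsilon V_{\mathsf B}(2+\lambda_0),\qquad
\sum_j\Bigl(\gamma_j+g_j\frac{y_j}{L_j}\Bigr)\mathsf A_j=\bar\mu V_{\mathsf A}(2+\lambda_1),\\
V_{\mathsf A}\lambda_1(2+\lambda_1)+\varepsilon^2V_{\mathsf B}\lambda_0(2+\lambda_0)=0 .
\end{gather*}
Since $y_0/L_0=\lambda_0$, this system is smooth in $\varepsilon$ up to $\varepsilon=0$, where $y_j/L_j=\lambda_1$ for $j\ge1$.

At $\varepsilon=0$ the third equation has the simple root $\lambda_1=0$. By \eqref{eq:c12} the first then gives $\lambda_0=-2$, and the second determines $\bar\mu$. The Jacobian is triangular with nonzero diagonal. So for small $\varepsilon>0$ there is a nondegenerate solution with $\lambda_0=-2+O(\varepsilon)$ and $\lambda_1=O(\varepsilon^2)$. It is regular, because the nodal vectors at the ends of side 0 tend to $\bn_1/2$ and $\bn_2/2$.

Side 0 is reversed, with new signed length $-\varepsilon+O(\varepsilon^2)$. By \eqref{eq:c12},
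\begin{align*}
W(\id+\bu)-W(\id)&=\varepsilon\bigl(\gamma(-\bn_0)-\gamma_0\bigr)+2\varepsilon(c_1\gamma_1+c_2\gamma_2)+O(\varepsilon^2)\\
&=\varepsilon\bigl(\gamma(-\bn_0)+\gamma_0-4g_0\bigr)+O(\varepsilon^2),
\end{align*}
which is positive for small $\varepsilon$.
\end{proof}

\subsection{Instability in 3D}
Put $g_*(\bp)=\min\{g(\bp),g(-\bp)\}$.

\begin{lemma}\label{lem:tetra}
For $d=3$, condition \eqref{eq:C} fails if and only if there is a tetrahedron $K$ with
\begin{equation}\label{eq:tetra}
\int_{\partial K}\gamma(\bn)\,dA>2\int_{\partial K}g_*(\bn)\,dA .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_{\partial K}\bn\,dA=\boldsymbol0$, condition \eqref{eq:C} excludes \eqref{eq:tetra}.

Conversely, suppose that the half-spaces $\{\ba:\ba\cdot\bn\ge(\gamma-2g_*)(\bn)\}$, $\bn\in\Sph^2$, have empty intersection. The six belonging to the coordinate directions have compact intersection, so finitely many already have empty intersection. By Helly's theorem four of them do. Farkas' lemma then gives $\bp_1,\dots,\bp_4$ with $\sum_i\bp_i=\boldsymbol0$ and $\sum_i(\gamma-2g_*)(\bp_i)>0$. After a small perturbation that keeps the sum zero, $\bp_1,\bp_2,\bp_3$ are linearly independent. By Minkowski's existence theorem \cite{Schneider}, the $\bp_i$ are the outward area vectors of the faces of a tetrahedron.
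\end{proof}

\begin{proposition}\label{prop:3d}
If $d=3$ and \eqref{eq:C} fails, there is an embedded triangulated sphere on which \eqref{eq:limit} has a regular solution with $W(\id+\bu)>W(\id)$.
\end{proposition}

The solution will dilate $K$ by a large factor. We replace most of each face with $g(-\bn)<g(\bn)$ by flat plates of the opposite orientation. On these plates the dilation can be continued by the inversion $\bx/|\bx|^2$, which is conformal and reverses orientation. The image then has the energy of a large copy of $K$, whereas $\mathcal B$ sees only the right side of \eqref{eq:tetra}. A long reservoir supplies the volume.

\begin{proof}
\emph{Step 1: the mesh.} Take $K$ from Lemma \ref{lem:tetra}. For $\epsilon>0$, take the polygon $D$, the triangle $T\supset D$ and the map $\bv$ from Lemma \ref{lem:plate}.

Using a fine square grid, one can place in any bounded open planar set finitely many disjoint similar copies of $T$ whose copies of $D$ cover a fixed fraction of the set. Remove these copies of $D$ and repeat. In this way we cover all but an arbitrarily small part of each face of $K$ whose normal $\bnu$ satisfies $g(-\bnu)<g(\bnu)$. If there is no such face, we use one very small copy on any face. We obtain closed sets $D_i\subset T_i$, $1\le i\le N$, with $T_i$ in the interior of a face with normal $\bnu_i$, such that $T_i\cap D_j=\emptyset$ for $j<i$ and
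\begin{equation}\label{eq:packing}
\int_{\partial K\setminus\bigcup D_i}g\,dA+\sum_ig(-\bnu_i)|D_i|\le\int_{\partial K}g_*\,dA+\epsilon .
\end{equation}

Choose heights $h_i>0$ with $2h_{i+1}<h_i$, and put $\hat D_i=D_i+h_i\bnu_i$ and $\hat T_i=T_i+h_i\bnu_i$. With parameters $\kappa\in(0,1]$ and $L,M>0$, define the following solids.
\begin{itemize}
\item $K_0$ is the union of $K$ and the prisms $D_i+[0,h_i]\bnu_i$.
\item For $i\ge2$, $K_i$ is the pyramid over $\hat T_i$ with apex at height $\kappa h_i$ above the centroid.
\item $K_1$, the reservoir, is a frustum of height $1$ over $\hat T_1$, whose top is a copy of $\hat T_1$ dilated by $L$, followed by a pyramid of height $M$ over the centroid of that top.
\end{itemize}
These solids meet only in the polygons $K_0\cap K_i=\hat D_i$. Indeed, on a single face the height ranges $[h_i,2h_i]$ are disjoint, and $T_i$ avoids the taller prisms. Normal cylinders over the interiors of different faces of $K$ are disjoint. Finally, $K_1$ lies at height at least $h_1$ above its face, while everything except $K_1$ and the first prism lies within distance $2h_2<h_1$ of $K$.

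Hence $\Gamma=\partial\bigcup_iK_i$ is an embedded sphere. It consists of
\[
\Sigma_0=\partial K_0\setminus\bigcup_i\hat D_i,\qquad\Sigma_i=\partial K_i\setminus\hat T_i,\qquad\Pi_i=\hat T_i\setminus\hat D_i\qquad(1\le i\le N).
\]
The plate $\Pi_i$ has outward normal $-\bnu_i$, and we triangulate it as in Lemma \ref{lem:plate}. For $i\ge2$, $\Sigma_i$ consists of three triangles.

Triangulate $\Sigma_0$ and $\Sigma_1$ without new vertices. Then subdivide each of their triangles at its barycentre, and move the new vertices by small generic amounts. We keep the names $K_i$ and $\Sigma_i$. The surface stays embedded, and now \emph{no triangle of any $\Sigma_i$ is coplanar with a neighbour across an edge}. The perturbation of $\Sigma_0$ can be chosen independently of $\kappa,L,M$. That of $\Sigma_1$ is chosen to change the volume and the energy by at most $1$.

By \eqref{eq:tetra} and \eqref{eq:packing}, if first $\epsilon$, and then $h_1$ and the perturbation of $\Sigma_0$, are small enough, we have
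\begin{equation}\label{eq:gap}
\Phi:=W(\Sigma_0)+\sum_i\gamma(\bnu_i)|D_i|\ >\ \Theta:=2\int_{\Sigma_0}g\,dA+(2+\epsilon)\sum_ig(-\bnu_i)|D_i| .
\end{equation}
From now on $\Sigma_0$ and the plates are fixed, and only $\kappa,L,M$ vary.

\emph{Step 2: reduction to $N+2$ equations.} Let $\bu\in\Up$, and let $\be$ be an edge vector of a triangle of $\Sigma_i$. The vector $(\nG\bu)\be$ is parallel to both triangles adjacent to that edge, hence to $\be$. A linear map of a plane with three distinct eigendirections is a multiple of the identity, and neighbouring triangles of $\Sigma_i$ share the eigenvalue. Therefore
\[
\bu(\bx)=\lambda_i\bx+\bc_i\ \text{ on }\Sigma_i\quad(0\le i\le N),\qquad\bu\cdot\bnu_i\text{ is constant on }\Pi_i\quad(1\le i\le N).
\]
Conversely, these conditions imply $\bu\in\Up$, and every $\lambda=\lambda(\bu)\in\R^{N+1}$ occurs.

The image of a plate is planar, so its contribution to the volume depends only on its boundary. With $V_i=|K_i|$ it follows that $V(\id+\bu)=\sum_iV_i(1+\lambda_i)^3$. By \eqref{eq:ell}, for $\bom\in\Up$,
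\[
\ell_{\bu}(\bom)=\sum_{i=0}^NV_i\,\psi(\lambda_i)\,\lambda_i(\bom),\qquad\psi(t)=3+3t+t^2>0 .
\]
The divergence theorem on the plates gives $W'(\bom)=2\sum_iW_i\lambda_i(\bom)$, where
\[
W_0=W(\Sigma_0)-\sum_{i\ge1}\gamma(-\bnu_i)|D_i|,\qquad W_i=W(\Sigma_i)+\gamma(-\bnu_i)|T_i|\quad(i\ge1).
\]

Testing \eqref{eq:limit} with those $\bom$ for which $\lambda(\bom)=0$ shows that $\bu$ is the unique minimizer of $\mathcal B(\bu,\bu)$ among the elements of $\Up$ with the same $\lambda$. Write the minimum as $\lambda\cdot Q\lambda$ with $Q$ symmetric. Then
\[
Q=Q^\circ+\operatorname{diag}(0,2G_1,\dots,2G_N),\qquad G_i=\int_{\Sigma_i}g\,dA .
\]
The matrix $Q^\circ$ comes from $\Sigma_0$ and the plates. It is independent of $\kappa,L,M$, and $\lambda\cdot Q^\circ\lambda\ge2G_0\lambda_0^2$. To bound it from above, take the function equal to $\bx$ on $\Sigma_0$, to a similar copy of $\bv$ on each $\Pi_i$, and to a constant on each $\Sigma_i$ with $i\ge1$. It belongs to $\Up$ and shows that
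\begin{equation}\label{eq:Q00}
Q^\circ_{00}\le\Theta .
\end{equation}

Problem \eqref{eq:limit} is now equivalent to
\begin{equation}\label{eq:reduced}
(Q\lambda)_i+2W_i=\bar\mu V_i\psi(\lambda_i)\quad(0\le i\le N),\qquad\sum_{i=0}^NV_i\lambda_i\psi(\lambda_i)=0 .
\end{equation}
The eliminated equations are linear and positive definite, so a nondegenerate solution of \eqref{eq:reduced} gives a nondegenerate solution of \eqref{eq:limit}. This solution is regular. Indeed, at a moved barycentre of $\Sigma_0$ the nodal vector is a positive multiple of the normal of the triangle that was subdivided, and all four normals of $K$ occur in this way.

\emph{Step 3: solution of the reduced system.} Fix $L$, and let $M\to\infty$ and $\kappa\to0$. For the reservoir, $V_1\to\infty$, the ratio $G_1/V_1$ stays bounded, and
\[
\frac{2W_1}{3V_1}\to\mu_L:=\frac1{L|T_1|}\sum_e|e|\,\gamma(\bn_e)>0 .
\]
The sum is over the sides $e$ of $T_1$, and $\bn_e$ is the outward normal of $e$ in the plane of $T_1$. For $i\ge2$ we have $V_i\to0$, $W(\Sigma_i)\to\gamma(\bnu_i)|T_i|$ and $G_i\to g(\bnu_i)|T_i|$; let $W_i'$ be the limit of $W_i$.

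Substitute $\lambda_1=\vartheta/V_1$, divide the equation with $i=1$ by $3V_1$, and put $\lambda'=(\lambda_0,\lambda_2,\dots,\lambda_N)$. In the unknowns $(\lambda',\vartheta,\bar\mu)$, system \eqref{eq:reduced} converges locally in $C^1$ to
\begin{equation}\label{eq:reduced2}
\begin{gathered}
\bar\mu=\mu_L,\qquad(Q'\lambda')_i+2W_i'=0\quad(i\ge2),\\
(Q'\lambda')_0+2W_0=\bar\mu V_0\psi(\lambda_0),\qquad3\vartheta+V_0\lambda_0\psi(\lambda_0)=0 .
\end{gathered}
\end{equation}
Here $Q'$ is the limit of $Q$ with row and column 1 deleted. It is positive definite and independent of $L$.

Eliminating $\lambda_2,\dots,\lambda_N$ leaves one equation,
\begin{equation}\label{eq:scalar}
s_0\lambda_0+s_1=\mu_LV_0\psi(\lambda_0),
\end{equation}
with $s_0$ and $s_1$ independent of $L$. The Schur complement $s_0$ is the minimum of $\lambda'\cdot Q'\lambda'$ subject to $\lambda_0=1$. So $0<s_0\le\Theta$ by \eqref{eq:Q00}.

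For large $L$, the quadratic equation \eqref{eq:scalar} has a simple root $\lambda_0\sim s_0/(\mu_LV_0)$, which tends to infinity with $L$. It gives a nondegenerate solution of \eqref{eq:reduced2}. Hence \eqref{eq:reduced} has a nearby nondegenerate solution for all large $M$ and small $\kappa$.

\emph{Step 4: the energy.} A homothety of $\R^3$ with ratio $t$, of either sign, multiplies $\J$ by $t^2$. So the image of $\Sigma_i$ has energy $(1+\lambda_i)^2W(\Sigma_i)$.

On $\Pi_i$ the vector $\bp$ of \eqref{eq:pr} is a multiple of $\bnu_i$, so $\gamma(\bp)\ge\gamma(\bnu_i)\,\bp\cdot\bnu_i$. The signed area of the image of $\Pi_i$ is determined by its boundary, and $\Pi_i$ has normal $-\bnu_i$. Thus
\[
\int_{\Pi_i}\bp\cdot\bnu_i\,dA=(1+\lambda_0)^2|D_i|-(1+\lambda_i)^2|T_i| .
\]
Adding all contributions,
\[
W(\id+\bu)\ge(1+\lambda_0)^2\Phi+\sum_{i\ge1}(1+\lambda_i)^2\bigl(W(\Sigma_i)-\gamma(\bnu_i)|T_i|\bigr).
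\]
On the other hand, $W(\id)\le W(\Sigma_1)+C$. Here and below $C$ is independent of $\kappa,L,M$.

Let $M\to\infty$ and $\kappa\to0$. The terms with $i\ge2$ tend to zero. By \eqref{eq:reduced2} and \eqref{eq:scalar},
\[
\bigl((1+\lambda_1)^2-1\bigr)W(\Sigma_1)\to3\mu_L\vartheta=-\lambda_0(s_0\lambda_0+s_1).
\]
Consequently, with $\lambda_0$ the root chosen in Step 3,
\[
\liminf\bigl(W(\id+\bu)-W(\id)\bigr)\ge\Phi(1+\lambda_0)^2-s_0\lambda_0^2-s_1\lambda_0-C .
\]
By \eqref{eq:gap} we have $\Phi>\Theta\ge s_0$, so the right side is positive for large $L$. Fix such an $L$, and then take $M$ large and $\kappa$ small.
\end{proof}

Theorem \ref{thm:main}(ii) follows from Lemma \ref{lem:limit} and Propositions \ref{prop:2d} and \ref{prop:3d}.

\begin{remark}
The system \eqref{eq:scheme} may have several solutions, and the one constructed in 3D need not be the one that Newton's method finds. However, the instability is not caused by non-uniqueness. Replace $\bn^{m+\frac12}$ by $\bn^m$. The scheme becomes linear and no longer conserves volume exactly. It has a unique solution when $\mathcal A_k$ is coercive and the nodal vectors span $\R^d$, as one sees by testing the homogeneous system with its solution.

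Parts (i) and (ii) of Theorem \ref{thm:main} hold for this scheme too. The proof of (i) is unchanged. In the proof of (ii), $\ell_{\bu}$ becomes $\ell_{\boldsymbol0}$. In 2D the factors $2+\lambda_i$ become $2$. In 3D we have $\psi\equiv3$, and \eqref{eq:scalar} gives $\lambda_0\to\infty$ when $L\to0$ instead of $L\to\infty$.
\end{remark}

\section{Examples}

We compare \eqref{eq:Cgamma} with \eqref{eq:old} for $d=3$ and $g=\gamma$. Condition \eqref{eq:Cgamma} with $\ba=\boldsymbol0$ is $\gamma(-\bn)\le2\gamma(\bn)$. For any $\ba$, adding the inequalities at $\bn$ and $-\bn$ shows that \eqref{eq:Cgamma} implies $\gamma(-\bn)\le3\gamma(\bn)$. Both extremes occur.

\begin{example}[linear odd part]
Let $\gamma=\gev+\bv\cdot\bn$ with $\bv\in\R^3$. For $\ba=\bv$, condition \eqref{eq:Cgamma} reads $2|\bv\cdot\bn|\le\gev$, which is equivalent to $\gamma(-\bn)\le3\gamma(\bn)$. So for these densities the sharp constant in 3D is $3$ rather than $2$. For $\gamma=1+\beta n_1$ the threshold is $|\beta|=1/2$, whereas \eqref{eq:old} requires $|\beta|<1/3$.
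\end{example}

\begin{example}[tetrahedral symmetry]
Let $\gamma=1+3\sqrt3\,\beta\,n_1n_2n_3$. The set of vectors $\ba$ satisfying \eqref{eq:Cgamma} is convex and invariant under changing the signs of two coordinates. If it is nonempty, it therefore contains $\boldsymbol0$. Hence \eqref{eq:Cgamma} is equivalent to $\gamma(-\bn)\le2\gamma(\bn)$, that is, to $|\beta|\le1/3$. In particular, no condition $\gamma(-\bn)<c\,\gamma(\bn)$ with $c>2$ is sufficient in 3D.
\end{example}

\begin{example}[the test densities of \cite{BL25}]
For $\gamma=1+\beta(n_1^3+n_2^3+n_3^3)$, condition \eqref{eq:old} requires $|\beta|<1/3$. With $\ba=\beta(1,1,1)^T$, the strict form of \eqref{eq:Cgamma} becomes
\[
\beta\sum_in_i(1+n_i^2)<1,\qquad\beta\sum_in_i(1-3n_i^2)<1 .
\]
By the Cauchy--Schwarz inequality both sums are at most $\sqrt6$ in absolute value. So $|\beta|<1/\sqrt6$ suffices.

The third density tested in \cite{BL25} is $\gamma=(1+3\max\{n_1,0\}^2)^{1/2}$. It is not $C^2$, and it violates \eqref{eq:old} at $\bn=(-1,0,0)^T$. It is $C^{1,1}$, and it satisfies \eqref{eq:Cgamma} strictly with $\ba=(1/2,0,0)^T$. Theorem \ref{thm:main} thus proves the stability observed numerically in \cite{BL25}.
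\end{example}

Beyond these thresholds, Corollary \ref{cor:all} applies as long as $\gamma$ is positive.

\section{Conclusions}

Condition \eqref{eq:C} is the threshold for the unconditional energy stability of the SP-PFEM with a large stabilizing function, in two and three dimensions. For the symmetric matrix it is necessary and sufficient. For surfaces it is weaker than the condition of \cite{BL25}, because a null Lagrangian can be added to the local energy estimate. Treating the odd part of $\gamma$ explicitly makes the condition hold automatically, and gives a structure-preserving method for every positive $C^{1,1}$ density.

Three questions are not settled here.
\begin{enumerate}
\item For $\alpha\ne-1$, we do not decide the borderline case in which \eqref{eq:C} holds but not strictly. By \eqref{eq:theta}, $k_0(\bn)$ is still finite, and \eqref{eq:diss} holds for $k\ge k_0$, if $\nS g$ vanishes at the zeros of $\delta_\pm$.
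\item When \eqref{eq:C} fails, we exclude all large stabilizing functions but not those of moderate size.
\item As in \cite{BL25}, the stability statements apply to any solution of \eqref{eq:scheme}. We do not prove that this nonlinear system is solvable on every mesh.
\end{enumerate}

\appendix
\section{A piecewise linear inversion}

\begin{lemma}\label{lem:plate}
For every $\epsilon>0$ there are a convex polygon $D\subset\R^2$, a triangle $T$ containing $D$ in its interior, a triangulation of the region $\Pi$ between them whose only boundary vertices are the corners of $D$ and $T$, and a continuous piecewise linear map $\bv:\Pi\to\R^2$, such that
\[
\bv(\bx)=\bx\ \text{ on }\partial D,\qquad\bv=\boldsymbol0\ \text{ on }\partial T,\qquad\int_\Pi|\nabla\bv|^2\,dA\le(2+\epsilon)|D| .
\]
\end{lemma}

\begin{proof}
For $R>1$ let
\[
\bv_R(\bx)=\frac{R^2-|\bx|^2}{R^2-1}\,\frac{\bx}{|\bx|^2}.
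\]
This map is harmonic away from the origin. It equals $\bx$ on $|\bx|=1$ and vanishes on $|\bx|=R$. By Green's formula, its Dirichlet integral over $1<|\bx|<R$ is $2\pi(R^2+1)/(R^2-1)$. Fix $R$ so that this is less than $(2+\epsilon)\pi$.

Interpolate $\bv_R$ on a shape-regular triangulated polar grid between two regular polygons inscribed in the two circles, and let $D$ be the inner polygon. The interpolant equals $\bx$ on $\partial D$ and vanishes on the outer polygon. As the grid is refined, its Dirichlet integral converges to that of $\bv_R$, and $|D|\to\pi$. So the required bound holds on a fine enough grid. Finally, enclose the outer polygon in the interior of a triangle $T$, triangulate the region between them without new vertices, and extend the map by zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. 63 (1977), 337--403.

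\bibitem{BJL} W.~Bao, W.~Jiang and Y.~Li, \emph{A symmetrized parametric finite element method for anisotropic surface diffusion of closed curves}, SIAM J. Numer. Anal. 61 (2023), 617--641.

\bibitem{BL23} W.~Bao and Y.~Li, \emph{A symmetrized parametric finite element method for anisotropic surface diffusion in three dimensions}, SIAM J. Sci. Comput. 45 (2023), A1438--A1461.

\bibitem{BL24} W.~Bao and Y.~Li, \emph{A structure-preserving parametric finite element method for geometric flows with anisotropic surface energy}, Numer. Math. 156 (2024), 609--639.

\bibitem{BL25} W.~Bao and Y.~Li, \emph{A unified structure-preserving parametric finite element method for anisotropic surface diffusion}, Math. Comp. 94 (2025), no.~355; arXiv:2401.00207.

\bibitem{BLYZ} W.~Bao, Y.~Li, W.~Ying and Y.~Zhang, \emph{A structure-preserving parametric approximation for anisotropic geometric flows via an $\alpha$-surface energy matrix}, arXiv:2512.24875.

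\bibitem{BZ} W.~Bao and Q.~Zhao, \emph{A structure-preserving parametric finite element method for surface diffusion}, SIAM J. Numer. Anal. 59 (2021), 2775--2799.

\bibitem{BGN07} J.~W. Barrett, H.~Garcke and R.~N\"urnberg, \emph{A parametric finite element method for fourth order geometric evolution equations}, J. Comput. Phys. 222 (2007), 441--467.

\bibitem{BGN08} J.~W. Barrett, H.~Garcke and R.~N\"urnberg, \emph{A variational formulation of anisotropic geometric evolution equations in higher dimensions}, Numer. Math. 109 (2008), 1--44.

\bibitem{BGN20} J.~W. Barrett, H.~Garcke and R.~N\"urnberg, \emph{Parametric finite element approximations of curvature-driven interface evolutions}, Handb. Numer. Anal. 21 (2020), 275--423.

\bibitem{BI} D.~Burago and S.~Ivanov, \emph{Gaussian images of surfaces and ellipticity of surface area functionals}, Geom. Funct. Anal. 14 (2004), 469--490.

\bibitem{CH} J.~W. Cahn and D.~W. Hoffman, \emph{A vector thermodynamics for anisotropic surfaces II. Curved and faceted surfaces}, Acta Metall. 22 (1974), 1205--1214.

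\bibitem{CT} J.~W. Cahn and J.~E. Taylor, \emph{Surface motion by surface diffusion}, Acta Metall. Mater. 42 (1994), 1045--1063.

\bibitem{DDE} K.~Deckelnick, G.~Dziuk and C.~M. Elliott, \emph{Fully discrete finite element approximation for anisotropic surface diffusion of graphs}, SIAM J. Numer. Anal. 43 (2005), 1112--1138.

\bibitem{Eyre} D.~J. Eyre, \emph{Unconditionally gradient stable time marching the Cahn--Hilliard equation}, Mater. Res. Soc. Symp. Proc. 529 (1998), 39--46.

\bibitem{JSZ} W.~Jiang, C.~Su and G.~Zhang, \emph{A minimizing-movement framework for parametric finite element approximation of anisotropic curve shortening flows}, arXiv:2610.36753.

\bibitem{LGB} M.~Li, Y.~Guo and J.~Bi, \emph{Efficient energy-stable parametric finite element methods for surface diffusion flow and applications in solid-state dewetting}, Commun. Comput. Phys. 38 (2025), 729--765.

\bibitem{LB} Y.~Li and W.~Bao, \emph{An energy-stable parametric finite element method for anisotropic surface diffusion}, J. Comput. Phys. 446 (2021), 110658.

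\bibitem{LYZ} Y.~Li, W.~Ying and Y.~Zhang, \emph{A structure-preserving parametric finite element method with optimal energy stability condition for anisotropic surface diffusion}, arXiv:2501.16660.

\bibitem{Mullins} W.~W. Mullins, \emph{Theory of thermal grooving}, J. Appl. Phys. 28 (1957), 333--339.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{ZLY} Y.~Zhang, Y.~Li and W.~Ying, \emph{A stabilized parametric finite element method for surface diffusion with an arbitrary surface energy}, arXiv:2404.02083.

\end{thebibliography}

\end{document}
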